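\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}\newcommand{\fk}{\mathfrak k}\newcommand{\fp}{\mathfrak p}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\dd}{{\tt d}}\newcommand{\1}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}\newcommand{\bp}{\mathbf p}
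\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}

\title{Markov dilations and euclidean realizations\\ of unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Osterwalder--Schrader quantization leads from reflection positive unitary representations of a symmetric Lie group $G$ to unitary representations of the dual group $G^c$. We ask which representations arise in this way. For a symmetric subsemigroup with dense interior, we show that a $*$-representation has a euclidean realization if and only if it satisfies a scalar von Neumann inequality, and that the realization can then be chosen of Markov type. The dilation behind this result yields Markov realizations of all positive energy representations of the Poincar\'e group, and of the holomorphic discrete series for all non-compactly causal symmetric pairs with $G$ simple. For the conformal group in dimension $d\geq3$ we obtain a complete classification: a positive energy representation has a euclidean realization if and only if its conformal Hamiltonian is at least $d/2$ on the fermionic subspace. In particular, the free massless fermion has none.
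\end{abstract}

\section*{Introduction}

Let $(G,\tau)$ be a symmetric Lie group with Lie algebra $\g=\fh\oplus\fq$, and let $G^c$ be the simply connected group with Lie algebra $\fh\oplus i\fq$. Reflection positivity is a method to construct unitary representations of $G^c$ from unitary representations of $G$. The model case is the passage from the euclidean motion group to the Poincar\'e group. In this direction there are general integration theorems \cite{LM75,FOS83,MNO15}. The present article deals with the inverse problem: \emph{which unitary representations of $G^c$ have a euclidean realization?}

Neeb and \'Olafsson approached this problem by dilation theory in \cite{NO15}. They showed that every hermitian contraction semigroup has a realization of Markov type, which means that the quantum Hilbert space sits inside the euclidean one as a time-zero subspace. From this they obtained realizations for the $ax+b$-group, the Heisenberg group and scalar generalized free fields. The extension of the reconstruction process to other semigroups $S\subseteq G$ in \cite{JNO16} requires $G=S\cup S^{-1}$, which fails for the motion group and for the conformal group.

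For these groups one has had to rely on explicit kernels. Covariant euclidean two-point functions are known for massive particles of any spin \cite{OS73,Oz74,Ek82,Po14}, and Markov properties have been established for particular spins \cite{Nel73,FO74,Li75}. For semisimple groups, the main sources of examples are complementary series \cite{Sch86,JO98,FL10,NO14} and resolvents of Laplacians \cite{JR07,NO20}, and these lead to representations of scalar type. See \cite{NO18} for a survey and \cite{Su26} for a recent discussion of the scalar conformal case. We give a construction that needs no explicit kernel, and we also find obstructions.

Section~\ref{sec:1} contains the definitions. Our notion of a euclidean realization is somewhat stronger than the one in \cite{NO15}. It ensures that the realization determines the representation of $G^c$.

In Section~\ref{sec:2} we prove the Dilation Theorem~\ref{thm:dil}. Its input is an intertwining operator with dense range from an $S$-invariant subspace of any unitary representation of $G$ to a $*$-representation $\rho$ of $S$. Its output is a Markov realization of $\rho$. It follows that the existence of a euclidean realization, of a Markov realization and of a unitary dilation are equivalent. If $S$ has dense interior $S^0$, they are also equivalent to
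\[ \|\rho(f)\|\leq\|f\|_{C^*(G)}\quad\text{for}\quad f\in C_c(S^0) \]
(Theorem~\ref{thm:crit}). As a first application, we show that if $G^\tau_0$ is compact, then every unitary representation of $G^c$ compatible with this group has a Markov realization (Theorem~\ref{thm:cpt}).

In Section~\ref{sec:3} we prove that \emph{every positive energy representation of the Poincar\'e group has a euclidean realization of Markov type} (Theorem~\ref{thm:poin}). There is no restriction on the dimension, the mass spectrum or the multiplicities. Half-integral and infinite spin are included.

Section~\ref{sec:4} treats the non-compactly causal symmetric pairs with $G$ simple. We characterize the positive energy representations with a tempered realization by an explicit lower bound on the energy (Theorem~\ref{thm:temp}). This bound holds for the holomorphic discrete series and its limits, scalar or vector-valued.

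In Section~\ref{sec:5} we solve the problem for the conformal group of $d$-dimensional Minkowski space (Theorem~\ref{thm:conf}). \emph{An irreducible positive energy representation has a euclidean realization unless it has spin $\frac12$ and scaling dimension $\frac{d-1}2\leq\Delta<\frac d2$, and in these cases it has none.}

Three known ideas enter the proofs: the doubling used for euclidean Fermi fields in \cite{OS73}, complex interpolation on a strip \cite{Ca64}, and the spectral radius argument of \cite{CHH88}. Our results concern representations. We do not construct commuting euclidean fields, and our realizations are in general not minimal. In real rank larger than one we do not classify the representations that have only non-tempered realizations.

\tableofcontents

\subsection*{Notation and terminology}

Hilbert spaces are separable, scalar products are linear in the first argument, and representations are strongly continuous. Throughout, $G$ is a connected Lie group with an involutive automorphism $\tau$. We put $g^\sharp=\tau(g)^{-1}$, write $H$ for the identity component of $G^\tau$, and write $\fh,\fq$ for the $(\pm1)$-eigenspaces of $\tau$ in $\g$. The left regular representation on $L^2(G)$ is denoted $\lambda$. A unitary representation is \emph{tempered} if it is weakly contained in $\lambda$.

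For a unitary representation $(U,\cH)$ of $G^c$, \emph{we always assume that its restriction to $\fh$ integrates to $H$}, and we also write $U$ for this representation of $H$. This is necessary for the existence of a euclidean realization. We extend the derived representation $\dd U$ on the space $\cH^\infty$ of smooth vectors complex linearly to $\g_\C$. Then
\begin{equation}\label{eq:adj}
\la \dd U(X)u,v\ra=-\la u,\dd U(\tau X)v\ra\quad\text{for}\quad X\in\g,\ u,v\in\cH^\infty .
\end{equation}
The closure of $\dd U(X)$ is denoted $\partial U(X)$. It is selfadjoint for $X\in\fq$.

\section{Euclidean realizations}\label{sec:1}

In this section we define euclidean realizations, first for representations of semigroups and then for representations of $G^c$.

\begin{defn}
(\cite{NO15,JNO16}) A \emph{reflection positive Hilbert space} $(\cE,\cE_+,\theta)$ consists of a Hilbert space $\cE$, a unitary involution $\theta$, and a closed subspace $\cE_+$ on which $\la\theta\xi,\xi\ra\geq0$. We write $\widehat\cE$ for the Hilbert space defined by this form and $q\colon\cE_+\to\widehat\cE$ for the canonical map. This map is isometric on $\cE_0=\{\xi\in\cE_+\colon\theta\xi=\xi\}$. The triple is \emph{of Markov type} if $q(\cE_0)=\widehat\cE$. This is equivalent to the relation $P_+P_0P_-=P_+P_-$ for the projections onto $\cE_+$, $\cE_0$ and $\theta\cE_+$ (\cite[Lemma~2.3]{JNO16}).
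\end{defn}

\begin{defn}
A \emph{symmetric semigroup} is a subsemigroup $S\subseteq G$ with $\1\in S=S^\sharp$. A \emph{$*$-representation} of $S$ is a unital homomorphism $\rho\colon S\to B(\cH)$ with $\rho(s^\sharp)=\rho(s)^*$. A \emph{euclidean realization of $\rho$} is a unitary representation $\pi$ of $G$ on a reflection positive Hilbert space, together with an identification $\widehat\cE=\cH$, such that
\[ \theta\pi(g)\theta=\pi(\tau g),\qquad \pi(s)\cE_+\subseteq\cE_+,\qquad q\,\pi(s)|_{\cE_+}=\rho(s)\,q\qquad (g\in G,\ s\in S). \]
\end{defn}

The semigroup of motions preserving a half space contains no rotation that moves the time axis. Therefore we also need a local notion, in the spirit of \cite{FOS83}. We call $\xi\in\cE_+$ \emph{interior} if it is a smooth vector and $\pi(g)\xi\in\cE_+$ for all $g$ in some neighborhood of $\1$. The interior vectors form a $\g$-invariant subspace $\cE_+^{\rm int}$.

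\begin{defn}\label{def:real}
A \emph{euclidean realization of a unitary representation $(U,\cH)$ of $G^c$} is a euclidean realization $\pi$ of $U|_H$ with the following property:
\begin{description}
\item[\rm(L)] $\cE_+^{\rm int}$ is dense in $\cE_+$, $q(\cE_+^{\rm int})\subseteq\cH^\infty$, and $q\,\dd\pi(X)=\dd U(X)\,q$ on $\cE_+^{\rm int}$ for all $X\in\g$.
\end{description}
\end{defn}

Up to a sign convention on $\fq$, this is the definition in \cite{NO15}, except that an arbitrary dense $\g$-invariant subspace of $\cE_+\cap\cE^\infty$ is allowed there in place of $\cE_+^{\rm int}$.

We shall repeatedly use the following fact. If $A$ is selfadjoint and $u$ is a $C^1$-curve with values in $\cD(A)$, defined on an interval containing $0$, then
\begin{equation}\label{eq:ode}
u'=Au\quad\Longrightarrow\quad u(t)=e^{tA}u(0).
\end{equation}
This is seen by applying the spectral projections of $A$ for bounded intervals.

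\begin{lem}\label{lem:loc}
Let $\pi$ be a euclidean realization of $U|_H$.
\begin{description}
\item[\rm(i)] If {\rm(L)} holds, $X\in\fq$, and $\pi(\exp sX)\xi$ is interior for all $s$ between $0$ and $t$, then
\begin{equation}\label{eq:loc}
q\,\pi(\exp tX)\xi=e^{t\partial U(X)}q\xi .
\end{equation}
\item[\rm(ii)] Suppose that $\cE_+$ has a total subset of interior vectors $\xi$ satisfying \eqref{eq:loc} for each $X\in\fq$ and all small $|t|$. Then {\rm(L)} holds, and $q(\cE_+^{\rm int})$ is a core for each $\partial U(X)$, $X\in\fq$.
\end{description}
\end{lem}

\begin{proof}
(i) follows from \eqref{eq:ode}.

(ii) Let $X\in\fq$ and $A=\partial U(X)$. For $\xi$ in the total subset put $\xi_n=\dd\pi(X)^n\xi$. By \eqref{eq:loc}, we have $q\xi_n=A^nq\xi$, and these vectors are analytic for $A$. By Nelson's Theorem \cite{Nel59} they span a core. For $\eta\in\cE_+^{\rm int}$, the relation $\theta\,\dd\pi(X)=-\dd\pi(X)\theta$ gives
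\[ \la q\,\dd\pi(X)\eta,q\xi_n\ra=\la q\eta,Aq\xi_n\ra . \]
Hence $q\eta\in\cD(A)$ and $Aq\eta=q\,\dd\pi(X)\eta$. For $X\in\fh$, the same relation follows from the $H$-equivariance of $q$. Thus $q(\cE_+^{\rm int})$ is invariant under the generators belonging to a basis of $\fh\oplus i\fq$, so that it lies in $\cH^\infty$.
\end{proof}

In particular, $U$ is determined by any of its realizations, and a direct sum of realizations is a realization of the direct sum.

\section{Markov dilations}\label{sec:2}

We now construct Markov realizations from intertwining operators. No reflection and no positivity condition is required on the space from which we start.

\subsection{The Dilation Theorem}

For a Hilbert space $\cK$, let $A(\cK)$ be the space of bounded continuous $\cK$-valued functions on the strip $0\leq\operatorname{Re}z\leq1$ which are holomorphic in its interior. With the measure $d\mu(t)=dt/(2\cosh\pi t)$ on $\R$, Poisson's formula reads
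\begin{equation}\label{eq:poisson}
h(\tfrac12)=\int_\R\big(h(it)+h(1+it)\big)\,d\mu(t)\quad\text{for}\quad h\in A(\C).
\end{equation}

\begin{thm}[Dilation Theorem]\label{thm:dil}
Let $(\rho,\cH)$ be a $*$-representation of the symmetric semigroup $S$. Let $(\pi,\cF)$ be a unitary representation of $G$ and $\cF_+$ a closed $S$-invariant subspace. Suppose that $T\colon\cF_+\to\cH$ is a bounded operator with dense range and $T\pi(s)|_{\cF_+}=\rho(s)T$ for $s\in S$. Then $\rho$ has a euclidean realization of Markov type on a multiple of $\pi\oplus(\pi\circ\tau)$.
\end{thm}

\begin{proof}
Let $P$ be the projection onto $\cF_+$ and $Q=T^*T\in B(\cF_+)$. On $\cE=L^2(\R,\mu;\cF)\oplus L^2(\R,\mu;\cF)$ we put
\[ \Pi(g)(a,b)=(\pi(g)a,\pi(\tau g)b)\quad\text{and}\quad\theta(a,b)=(b,a), \]
so that $\theta\Pi(g)\theta=\Pi(\tau g)$. We say that $(a,b)\in\cE$ \emph{belongs to} $f\in A(\cF_+)$ if
\begin{equation}\label{eq:belongs}
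a(t)=f(it)\quad\text{and}\quad Pb(t)=Qf(1+it)\quad\text{for almost all } t .
\end{equation}
Let $\cE_+$ be the closure of the space of all pairs belonging to some $f$.

\emph{Positivity.} Let $(a_j,b_j)$ belong to $f_j$ for $j=1,2$. Applying \eqref{eq:poisson} to $h(z)=\la Tf_1(z),Tf_2(1-\bar z)\ra$, we find
\begin{align*}
\la\theta(a_1,b_1),(a_2,b_2)\ra
&=\int_\R\Big(\la Qf_1(1+it),f_2(it)\ra+\la f_1(it),Qf_2(1+it)\ra\Big)\,d\mu(t)\\
&=\la Tf_1(\tfrac12),Tf_2(\tfrac12)\ra .
\end{align*}
Hence $\cE_+$ is $\theta$-positive. The pair $(\xi,Q\xi)$ belongs to the constant function $\xi\in\cF_+$, and $T$ has dense range. We may therefore identify $\widehat\cE$ with $\cH$ in such a way that $q(a,b)=Tf(\frac12)$.

\emph{Invariance.} Let $(a,b)$ belong to $f$, and let $s\in S$. Since $\pi(\tau s)=\pi(s^\sharp)^*$, we have for $\xi\in\cF_+$
\[ \la\pi(\tau s)b(t),\xi\ra=\la Tf(1+it),T\pi(s^\sharp)\xi\ra=\la\rho(s)Tf(1+it),T\xi\ra=\la Q\pi(s)f(1+it),\xi\ra . \]
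Thus $\Pi(s)(a,b)$ belongs to $\pi(s)f$. This shows that $\Pi(s)\cE_+\subseteq\cE_+$ and $q\,\Pi(s)=\rho(s)q$ on $\cE_+$.

\emph{The Markov property.} Let $\xi$ lie in the spectral subspace of $Q$ for $[\eps,\infty[$, where $\eps>0$. Then $f(z)=Q^{1/2-z}\xi$ lies in $A(\cF_+)$ and satisfies $Qf(1+it)=f(it)$. So, for $a(t)=f(it)$, the $\theta$-fixed pair $(a,a)$ belongs to $f$, and $q(a,a)=T\xi$. These vectors $\xi$ are dense in $(\ker T)^\perp$, so that $q(\cE_0)$ is dense in $\cH$. It is also closed, because $q$ is isometric on the closed subspace $\cE_0$.
\end{proof}

Note that $(\cE,\cE_+,\theta)$ and $\Pi$ depend only on $(\pi,\cF_+,T)$ and not on $S$.

\subsection{A von Neumann inequality}

\begin{thm}\label{thm:crit}
For a $*$-representation $(\rho,\cH)$ of a symmetric semigroup $S\subseteq G$, the following are equivalent:
\begin{description}
\item[\rm(i)] $\rho$ has a euclidean realization.
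\item[\rm(ii)] $\rho$ has a euclidean realization of Markov type.
\item[\rm(iii)] There are a unitary representation $\pi$ of $G$ and an isometry $J$ with $\rho(s)=J^*\pi(s)J$ for $s\in S$.
\item[\rm(iv)] For each $v\in\cH$, the function $s\mapsto\la\rho(s)v,v\ra$ extends to a matrix coefficient of a unitary representation of $G$.
\end{description}
If the interior $S^0$ is dense in $S$, these conditions are equivalent to
\begin{description}
\item[\rm(v)] $\|\rho(f)\|\leq\|f\|_{C^*(G)}$ for all $f\in C_c(S^0)$.
\end{description}
The same equivalences hold if all representations of $G$ are required to be tempered and $\|f\|_{C^*(G)}$ is replaced by $\|\lambda(f)\|$.
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii) is Theorem~\ref{thm:dil} with $T=q$. For (ii) $\Rightarrow$ (iii), take $J=(q|_{\cE_0})^{-1}$. Clearly (iii) implies (iv) and (v).

(iv) $\Rightarrow$ (i): A $*$-representation is a direct sum of cyclic ones, so we may assume that $v$ is cyclic. Write $\la\rho(s)v,v\ra=\la\pi(s)\xi,\eta\ra$. Then also
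\[ \la\pi(\tau s)\eta,\xi\ra=\overline{\la\pi(s^\sharp)\xi,\eta\ra}=\la\rho(s)v,v\ra . \]
Let $\Pi=\pi\oplus(\pi\circ\tau)$, let $\theta$ exchange the two summands, and put $\zeta=2^{-1/2}(\xi,\eta)$. We obtain
\[ \la\theta\Pi(s)\zeta,\Pi(t)\zeta\ra=\la\theta\Pi(t^\sharp s)\zeta,\zeta\ra=\la\rho(s)v,\rho(t)v\ra\quad\text{for}\quad s,t\in S. \]
So the closed span $\cE_+$ of $\Pi(S)\zeta$ defines a realization.

(v) $\Rightarrow$ (iv): By the Hahn--Banach Theorem, $f\mapsto\la\rho(f)v,v\ra$ extends to a bounded functional on $C^*(G)$. Any such functional is given by a matrix coefficient of a unitary representation. This coefficient agrees with $\la\rho(\cdot)v,v\ra$ on $S^0$, and by continuity on $S$.

All these steps preserve temperedness, provided we use the reduced $C^*$-algebra in the last one.
\end{proof}

\begin{rem}
The involution is essential here. For general contraction representations, a dilation requires matrix-valued inequalities \cite{Ar69}, and the scalar inequality does not suffice \cite{Pa70}.
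\end{rem}

The following sufficient condition adapts an argument from \cite{CHH88}.

\begin{lem}\label{lem:growth}
Suppose that $G$ is unimodular and that $S^0$ is dense in $S$. If $\int_{B^n}\|\rho(s)\|^2\,ds$ grows at most polynomially in $n$ for every compact set $B\subseteq S^0$, then $\rho$ has a tempered realization of Markov type.
\end{lem}

\begin{proof}
For $f\in C_c(S^0)$ put $f^\sharp(g)=\overline{f(g^\sharp)}$, $h=f^\sharp*f$ and $B=\supp h$. Then $\rho(h)=\rho(f)^*\rho(f)$ and $\|\lambda(h)\|\leq\|\lambda(f)\|^2$. By the Cauchy--Schwarz inequality,
\[ \|\rho(f)\|^{2n}=\|\rho(h^{*n})\|\leq\|\lambda(h)\|^{n-1}\|h\|_2\Big(\int_{B^n}\|\rho(s)\|^2\,ds\Big)^{1/2}. \]
Taking $n$-th roots gives $\|\rho(f)\|\leq\|\lambda(f)\|$, so that Theorem~\ref{thm:crit} applies.
\end{proof}

\subsection{Dilations of local orbit maps}

Let $(U,\cH)$ be a unitary representation of $G^c$ and $G_1=HG_1\subseteq G$ an open subset. We call a smooth map $F\colon G_1\to\cH^\infty$ \emph{equivariant} if
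\[ F(hy)=U(h)F(y)\quad\text{and}\quad\frac d{dt}\Big|_{t=0}F(\exp(tX)y)=\dd U(X)F(y)\qquad(h\in H,\ X\in\g). \]
For $\xi\in C_c^\infty(G_1)$ put $T\xi=\int\xi(y)F(y)\,dy$. Then $T\lambda(h)=U(h)T$ and $T\dd\lambda(X)=\dd U(X)T$. The function
\begin{equation}\label{eq:Phi}
\Phi_\xi(g,z)=\la T\lambda(g)\xi,F(\tau(g)z)\ra
\end{equation}
is defined whenever $g\supp\xi\subseteq G_1$ and $\tau(g)z\in G_1$. It satisfies $\Phi_\xi(hg,z)=\Phi_\xi(g,z)$ for $h\in H$. By \eqref{eq:adj}, it is \emph{locally constant in $g$}.

\begin{prop}\label{prop:local}
Let $F$ be equivariant, and let $G_+=HG_+\subseteq G_1$ be open with a boundary of measure zero. Assume the following:
\begin{description}
\item[\rm(a)] $T$ extends to a bounded operator $L^2(G_+)\to\cH$ with dense range.
\item[\rm(b)] For each $\xi\in C^\infty_c(G_+)$ there is a smooth vector $\eta$ of $\lambda$ such that $\eta(g^\sharp y)=\Phi_\xi(g,g^\sharp y)$ for all $y\in G_+$ and all $g$ in some neighborhood of $\1$.
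\end{description}
Then the dilation of $(\lambda,L^2(G_+),T)$ is a Markov realization of $U$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:dil}, it is a Markov realization of $U|_H$. We verify the hypothesis of Lemma~\ref{lem:loc}(ii). Since $(T^*u)(y)=\la u,F(y)\ra$, condition (b) says that $P\lambda(\tau g)\eta=Q\lambda(g)\xi$ for $g$ near $\1$. Consider the vectors
\[ \zeta(t)=\big(\alpha(it)\xi,\ \alpha(1+it)\eta\big)\quad\text{and}\quad\zeta'(t)=\big(0,\ \beta(t)\eta'\big), \]
where $\alpha\in A(\C)$, $\beta\in L^2(\R,\mu)$, $\eta'\in C_c^\infty(G\setminus\overline{G_+})$, and $\xi,\eta$ are as in (b). For $g$ near $\1$, the pair $\Pi(g)\zeta$ belongs to $\alpha\cdot\lambda(g)\xi$, and $\Pi(g)\zeta'$ belongs to $0$. Hence $\zeta$ and $\zeta'$ are interior, with
\[ q\,\Pi(g)\zeta=\alpha(\tfrac12)T\lambda(g)\xi\quad\text{and}\quad q\,\Pi(g)\zeta'=0. \]
By \eqref{eq:ode}, both satisfy \eqref{eq:loc}.

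To see that these vectors are total in $\cE_+$, let $(a,b)$ belong to $f$. Choose an orthonormal basis $(\xi_j)$ of $L^2(G_+)$ in $C^\infty_c(G_+)$, and put $\alpha_j=\la f(\cdot),\xi_j\ra$. Let $(a_n,b_n)$ be the sum of the vectors $\zeta$ formed with $(\alpha_j,\xi_j)$ for $j\leq n$. By dominated convergence, $a_n\to a$ and $Pb_n\to Pb$. The remaining terms $(0,(\1-P)(b-b_n))$ lie in the closed span of the vectors $\zeta'$.
\end{proof}

\begin{thm}\label{thm:cpt}
If $H$ is compact, then every unitary representation $U$ of $G^c$ has a euclidean realization of Markov type.
\end{thm}

\begin{proof}
Analytic vectors are dense in every subrepresentation \cite{Nel59}. Passing to direct summands, we may thus assume that $U$ has a cyclic analytic vector $v$. Let $V$ be the holomorphic extension of $Z\mapsto U(\exp Z)v$ to a ball around $0$ in $\g_\C$. By analytic continuation, $U(\exp X)V(Z)=V(X*Z)$ for small $X\in\fh\oplus i\fq$ and small $Z\in\g_\C$, where $*$ is the Campbell--Hausdorff product. Near $0$, the map $V$ is therefore smooth with values in $\cH^\infty$, and
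\[ \frac d{dt}\Big|_{t=0}V(tX*Z)=\dd U(X)V(Z). \]
By complex linearity, this holds for all $X\in\g_\C$.

For a small ball $\mathfrak b\subseteq\fq$, the map $(h,Y)\mapsto h\exp Y$ is a diffeomorphism of $H\times\mathfrak b$ onto an open set $G_1$. Put $F(h\exp Y)=U(h)V(Y)$. Then $F(\exp Z)=V(Z)$ for small $Z\in\g$. After shrinking $\mathfrak b$, the differential equation for equivariance holds at the points of $\exp\mathfrak b$, and by $H$-covariance it holds on $G_1$.

The set $G_+=H\exp(\frac12\mathfrak b)$ is relatively compact in $G_1$, so that $T$ is bounded. A vector orthogonal to $F(G_+)$ is orthogonal to all values of $V$, hence to $U(G^c)v$, and therefore vanishes. This proves (a). Choose $\chi\in C^\infty_c(G_1)$ with $\chi=1$ near $\overline{G_+}$. Then $\eta(z)=\chi(z)\Phi_\xi(\1,z)$ satisfies (b), because $\Phi_\xi$ is locally constant in its first argument.
\end{proof}

\section{The Poincar\'e group}\label{sec:3}

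Let $d\geq2$, $K=\Spin_d(\R)$ and $G=\R^d\rtimes K$. We write $x=(x_0,\bx)$ and let $\tau$ be induced by the reflection of $x_0$. Then $H=\R^{d-1}\rtimes K_H$ with $K_H=K^\tau_0$. Let $L=\Spin_{1,d-1}(\R)_0\subseteq K_\C$ be the connected real form dual to $K$. The representations $U$ under consideration are the unitary representations of the Poincar\'e group $(i\R\oplus\R^{d-1})\rtimes L$.

We write $\dd U(x)=-x_0p_0+i\bx\bp$ with commuting selfadjoint operators $p_0,\ldots,p_{d-1}$. We say that $U$ has \emph{positive energy} if $p_0\geq0$. Then the joint spectrum lies in the closed forward light cone.

\begin{thm}\label{thm:poin}
Every positive energy representation $U$ of the Poincar\'e group has a euclidean realization of Markov type in which $\cE_+$ is invariant under the positive time translations and $q\,\pi(te_0)=e^{-tp_0}q$ on $\cE_+$ for $t\geq0$.
\end{thm}

The subspace $\ker p_0$ consists of the translation invariant vectors, and on it $U$ is a representation of $L$. For this summand it suffices to apply Theorem~\ref{thm:cpt} to $K$ and to let $\R^d$ act trivially. \emph{From now on we assume that $\ker p_0=\{0\}$.} Since $H$ is not compact, we need vectors which are analytic for $L$ and whose coefficients decay rapidly under translations.

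\subsection{Rapidly decreasing coefficients}

For $k\in K_\C$, let $k_{00}$ be the zeroth coordinate of $ke_0\in\C^d$. For $l\in L$ we have $le_0=(\cosh t,i\sinh t\cdot\omega)$ with $t\geq0$ and a real unit vector $\omega$. The spectral condition gives
\begin{equation}\label{eq:moderate}
\|p_0^nU(l)u\|\leq(2l_{00})^{|n|}\|p_0^nu\|\quad\text{for}\quad n\in\Z .
\end{equation}
Hence $L$ acts continuously on the Fr\'echet space $\cK=\bigcap_{n\in\Z}\cD(p_0^n)$. Let $\cS$ be the Fr\'echet space of smooth vectors for this action. For $x_0\geq0$ put $E(x)=e^{-x_0p_0+i\bx\bp}$.

\begin{lem}\label{lem:decay}
\begin{description}
\item[\rm(i)] The operators $p_0^{-1}$, $E(x)$ and $\dd U(X)$, $X\in\g$, act continuously on $\cS$, and $\cS\subseteq\cH^\infty$. The map $(x,u)\mapsto E(x)u\in\cS$ is smooth for $x_0>0$, and
\begin{equation}\label{eq:comm}
[\dd U(X),E(x)]=\dd U(Xx)E(x)\quad\text{for}\quad X\in\fk .
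\end{equation}
\item[\rm(ii)] The function $\la E(x)u,u'\ra$ is rapidly decreasing on the half space $x_0\geq0$, uniformly for $u,u'$ in bounded subsets of $\cS$.
\end{description}
\end{lem}

\begin{proof}
(i) Let $m$ be one of the functions $p_0^{-1}$, $p_j$, $E(x)$ of the momentum. Then $U(l)m=m^lU(l)$, where $m^l$ is the Lorentz transformed function. On the light cone, each derivative of $m^l$ with respect to $l$ and $x$ is bounded by a multiple of a power of $p_0+p_0^{-1}$, locally uniformly in $(l,x)$. This gives the continuity and smoothness assertions. As $\cS$ is invariant under all generators, it lies in $\cH^\infty$. Differentiating $E(x)^l=e^{\dd U(lx)}$ in $l$ yields \eqref{eq:comm}.

(ii) We show by induction on $|\beta|$ that all functions $x_0^n\bx^\beta\la E(x)u,u'\ra$ are bounded by continuous seminorms of $u$ and $u'$. For $\beta=0$ this follows from $x_0^ne^{-x_0p_0}\leq n!\,p_0^{-n}$. Let $M_j=\dd U(X_j)$, where $X_jx=x_0e_j-x_je_0$. This operator is symmetric, and \eqref{eq:comm} reads $[M_j,E(x)]=(x_jp_0+ix_0p_j)E(x)$. With $w=p_0^{-1}u$ we obtain
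\[ x_j\la E(x)u,u'\ra=\la E(x)w,M_ju'\ra-\la E(x)M_jw,u'\ra-ix_0\la E(x)p_jw,u'\ra, \]
which is the induction step.
\end{proof}

\begin{lem}\label{lem:analytic}
If $\cH\neq\{0\}$, there are an open set $\Omega=L\Omega\subseteq K_\C$ containing $\{k\in K\colon k_{00}>0\}$ and a holomorphic map $V\colon\Omega\to\cS$ with $V(\1)\neq0$ and $V(lk)=U(l)V(k)$ for $l\in L$.
\end{lem}

\begin{proof}
Let
\[ \Omega=\Big\{k\in K_\C\colon\ \inf_{l\in L}\ \operatorname{Re}(k^{-1}l)_{00}/l_{00}>0\Big\}. \]
This set is open because $\|le_0\|\leq\sqrt2\,l_{00}$. It is left $L$-invariant because $(l'l)_{00}/l_{00}$ is bounded above and below for fixed $l'\in L$. For $k\in K$ we have $\operatorname{Re}(k^{-1}l)_{00}=k_{00}l_{00}$.

Choose $0\neq w\in\cK$. By the Peter--Weyl Theorem there is a matrix coefficient $a$ of a finite-dimensional holomorphic representation of $K_\C$ with $w'=\int_{K_H}a(h)U(h)w\,dh\neq0$. For $n\geq1$ put
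\[ V(k)=\int_La(k^{-1}l)\,e^{-n(k^{-1}l)_{00}}\,U(l)w\,dl . \]
The function $a(k^{-1}l)$, the seminorms \eqref{eq:moderate} and the Haar measure grow at most polynomially in $l_{00}$. So the integral converges in $\cK$, locally uniformly on $\Omega$. Hence $V$ is holomorphic and $V(lk)=U(l)V(k)$. This relation implies that $V$ is also holomorphic as a map into $\cS$. For $n\to\infty$, the normalized measures $c_ne^{-nl_{00}}dl$ converge, with bounded moments, to the Haar measure of $K_H$. Thus $c_nV(\1)\to w'$, and $V(\1)\neq0$ for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poin}}

We may compose $V$ with the projection onto the subrepresentation generated by $v=V(\1)$. By Zorn's Lemma it therefore suffices to treat the case where $v$ is cyclic. Put
\begin{gather*}
G_1=\{(x,k)\colon x_0>0,\ k_{00}>0\},\qquad G_+=\{(x,k)\colon x_0>0,\ k_{00}>\tfrac12\},\\
F(x,k)=E(x)V(k).
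\end{gather*}
Since $V$ is holomorphic and $L$-equivariant, $\frac d{dt}\big|_0V(\exp(tX)k)=\dd U(X)V(k)$ for $X\in\fk$. Together with \eqref{eq:comm}, this shows that $F$ is equivariant. We verify the two conditions of Proposition~\ref{prop:local}.

(a) The set $\{k\in K\colon k_{00}\geq\frac12\}$ is compact. By Lemma~\ref{lem:decay}(ii), we thus have on $G_+\times G_+$
\[ |\la F(x,k),F(x',k')\ra|\leq c\,(1+x_0+x_0'+\|\bx-\bx'\|)^{-d-1}. \]
By Schur's test, $T$ is bounded. Let $u\perp F(G_+)$. Analytic continuation in $k$ shows that $u\perp E(x)U(L)v$ for $x_0>0$. Continuing to imaginary $x_0$, we see that $u$ is orthogonal to the Poincar\'e orbit of $v$. So $u=0$, and $T$ has dense range.

(b) Let $\xi\in C_c^\infty(G_+)$. For $g$ near $\1$, the affine function $x\mapsto(\tau(g)x)_0$ is a positive multiple of $x_0+\mathbf m\bx+c$. Here $m=(\mathbf m,c)\in\R^d$ is a local coordinate of $Hg$ in $H\backslash G$. Choose a smooth section $\sigma(m)\in G$ for $\|m\|\leq\eps$ with $\sigma(0)=\1$. We take $\eps$ so small that $\sigma(m)\supp\xi\subseteq G_+$ and that the rotation part of $\tau(\sigma(m))$ changes $k_{00}$ by less than $\frac1{10}$ for every $k\in K$.

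Let $z=(x,k)$ with $k_{00}>\frac15$. Then $\tau(\sigma(m))z\in G_1$ if and only if $x_0+\mathbf m\bx+c>0$. The set of all $m$ with $\|m\|<\eps$ and this property is convex. It is non-empty if and only if
\[ r(x):=\frac{x_0}{\eps\sqrt{1+\bx^2}}>-1 . \]
Since $\Phi_\xi$ is locally constant in its first argument, $\psi(z)=\Phi_\xi(\sigma(m),z)$ does not depend on the choice of $m$ in this set. We obtain a smooth function $\psi$ on $\{r(x)>-1,\ k_{00}>\frac15\}$.

Locally we may keep $m$ fixed, and then
\[ \psi(z)=\la T\lambda(\sigma(m))\xi,E(x')V(k')\ra\quad\text{with}\quad(x',k')=\tau(\sigma(m))z . \]
Here $\|x'\|-\|x\|$ is bounded, and $T\lambda(\sigma(m))\xi$ and $V(k')$ stay in bounded subsets of $\cS$. Differentiation in $x$ and $k$ only inserts operators $p_j$ and $\dd U(X)$, $X\in\fk$, in front of $V(k')$. By Lemma~\ref{lem:decay}, all derivatives of $\psi$ are therefore rapidly decreasing in $x$, uniformly in $k$.

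Choose smooth functions $\chi_1,\chi_2$ on $\R$ such that $\chi_1=0$ below $-\frac34$, $\chi_1=1$ above $-\frac12$, $\chi_2=0$ below $\frac3{10}$, and $\chi_2=1$ above $\frac25$. Then
\[ \eta(x,k)=\chi_1(r(x))\,\chi_2(k_{00})\,\psi(x,k) \]
is a Schwartz function on $\R^d\times K$, hence a smooth vector of $\lambda$. Every $g$ near $\1$ has the form $h\sigma(m)$ with $h\in H$ and $\|m\|<\eps/2$. For $y\in G_+$, both cutoffs then equal $1$ at $z=g^\sharp y$. Hence $\eta(z)=\Phi_\xi(\sigma(m),z)=\Phi_\xi(g,z)$, which is (b).

Proposition~\ref{prop:local} now provides a Markov realization of $U$. Finally, $L^2(G_+)$ is invariant under $\lambda(te_0)$ for $t\geq0$, and $T\lambda(te_0)=e^{-tp_0}T$. The last assertion follows by applying Theorem~\ref{thm:dil} to the semigroup $[0,\infty[\,e_0$. \qed

\section{Non-compactly causal symmetric spaces}\label{sec:4}

For semisimple groups, the decay of matrix coefficients restricts the representations that can be realized. In this section we determine this restriction exactly for tempered realizations.

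\subsection{The Olshanski semigroup}

Let $\g=\fk\oplus\fp$ be a real simple Lie algebra with Cartan involution $\vartheta$. Let $Y_0\in\fp$ be such that $\ad Y_0$ has the eigenvalues $0,\pm1$, and put $\tau=\vartheta\circ e^{\pi i\ad Y_0}$. These are the irreducible non-compactly causal symmetric pairs. We take for $G$ the connected real form of the simply connected complex group.

Choose a maximal abelian subspace $\fa\subseteq\fp$ containing $Y_0$. Then $\fa\subseteq\fq$. Let $\Sigma_+$ be the set of restricted roots with $\alpha(Y_0)=1$, and let $Y_\alpha$ be half the coroot of $\alpha$. Let $C\subseteq\fq$ be the closed convex cone generated by $\Ad(H)Y_0$. We use the following facts from \cite[Chs.~3--5]{HO96}:
\begin{description}
\item[\rm(C1)] The cone $C\cap\fa$ is generated by the $Y_\alpha$, $\alpha\in\Sigma_+$, and $C^0=\Ad(H)(C^0\cap\fa)$.
\item[\rm(C2)] $S=H\exp C$ is a symmetric semigroup with dense interior $S^0=H\exp C^0$.
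\item[\rm(C3)] There is a flag manifold of $G$ with an $\exp(\fa)$-fixed point $o$ such that $\cO=Ho$ is open, the stabilizer of $o$ in $H$ is compact, and $S\cO\subseteq\cO$.
\end{description}
We say that $U$ has \emph{positive energy} if $\partial U(Y_0)\leq0$. By Olshanski's Extension Theorem (\cite{Ol81}, \cite[\S XI.2]{Ne00}), the formula
\[ \rho_U(h\exp X)=U(h)e^{\partial U(X)}\qquad(h\in H,\ X\in C) \]
then defines a $*$-representation of $S$ by contractions.

\begin{lem}\label{lem:semi}
Every euclidean realization of $\rho_U$ is a euclidean realization of $U$.
\end{lem}

\begin{proof}
Let $f\in C_c^\infty(S^0)$. For $X\in\fh\cup C$ and $t\geq0$ we have $\rho_U(\exp tX)\rho_U(f)=\rho_U(\lambda(\exp tX)f)$. Differentiation gives $\partial U(X)\rho_U(f)=\rho_U(\dd\lambda(X)f)$. As $\fh\cup C$ spans $\g$, the range of $\rho_U(f)$ lies in $\cH^\infty$, and the last identity holds for all $X\in\g$.

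The vectors $\pi(f)\xi$, $\xi\in\cE_+$, are interior and total in $\cE_+$. For $g$ near $\1$ they satisfy $q\,\pi(g)\pi(f)\xi=\rho_U(\lambda(g)f)q\xi$. Now \eqref{eq:ode} and Lemma~\ref{lem:loc}(ii) apply.
\end{proof}

\begin{lem}\label{lem:cpt}
For each compact set $B\subseteq S^0$ there is a compact set $M\subseteq H$ with $B^n\subseteq M\exp(C\cap\fa)M^{-1}$ for all $n\geq1$.
\end{lem}

\begin{proof}
We may assume that $B=B^\sharp$. For $s\in S^0$ and $x\in\overline\cO$, there is a $g$ near $\1$ with $sg\in S$ and $g^{-1}x\in\cO$. Hence $sx\in\cO$. So $B\overline\cO$ is a compact subset of $\cO$, and $M=\{h\in H\colon ho\in B\overline\cO\}$ is compact by (C3).

Write $s\in B^n$ as $h_1\exp(Y)h_2^{-1}$ with $h_1,h_2\in H$ and $Y\in C\cap\fa$. Then $h_1o=sh_2o$ and $h_2o=s^\sharp h_1o$ both lie in $B\overline\cO$.
\end{proof}

\subsection{Tempered realizations}

Let $\delta(Y)$ be half the sum of the positive eigenvalues of $\ad Y$, counted with multiplicities. On $\fa$ this is a norm. Harish-Chandra's function $\Xi$ satisfies
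\begin{equation}\label{eq:Xi}
e^{-\delta(Y)}\leq\Xi(\exp Y)\leq c\,(1+\|Y\|)^Ne^{-\delta(Y)}\quad\text{for}\quad Y\in\fa,
\end{equation}
and $\Xi(xgy)/\Xi(g)$ is bounded for $x,y$ in a compact set \cite[Ch.~VII]{Kn86}. If $\pi$ is tempered, then \cite[Thm.~2]{CHH88} and summation over $K$-types provide a continuous seminorm $\nu$ on the smooth vectors with
\begin{equation}\label{eq:chh}
|\la\pi(g)\xi,\eta\ra|\leq\nu(\xi)\,\nu(\eta)\,\Xi(g).
\end{equation}

\begin{thm}\label{thm:temp}
For a positive energy representation $U$ of $G^c$, the following are equivalent:
\begin{description}
\item[\rm(i)] $U$ has a tempered euclidean realization.
\item[\rm(ii)] $\rho_U$ has a tempered euclidean realization of Markov type.
\item[\rm(iii)] $-\partial U(Y_\alpha)\geq\delta(Y_\alpha)$ for all $\alpha\in\Sigma_+$.
\end{description}
\end{thm}

\begin{proof}
(iii) $\Rightarrow$ (ii): By (C1) and the subadditivity of $\delta$, we have $\partial U(Y)\leq-\delta(Y)$ for $Y\in C\cap\fa$. So $\|\rho_U(\exp Y)\|\leq\Xi(\exp Y)$. Let $B\subseteq S^0$ be compact. By Lemma~\ref{lem:cpt}, $\|\rho_U\|\leq c\,\Xi$ on $B^n$, with $c$ independent of $n$. The $\fa$-component in the Cartan decomposition of an element of $B^n$ has norm $O(n)$, and the density of the Haar measure in these coordinates is $O(e^{2\delta})$. By \eqref{eq:Xi}, $\int_{B^n}\Xi^2$ grows polynomially, so that Lemma~\ref{lem:growth} applies.

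(ii) $\Rightarrow$ (i) is Lemma~\ref{lem:semi}.

(i) $\Rightarrow$ (iii): Since $\cE_+$ is not assumed to be $S$-invariant, we have to read off the energy from the action of $H$. For an open neighborhood $O$ of $\1$, let
\[ \cD_O=\{\xi\in\cE^\infty\colon\pi(O)\xi\subseteq\cE_+\}. \]
The space $q(\cD_O)$ is $\g$-invariant. By Lemma~\ref{lem:loc}(i), it consists of analytic vectors for each $\partial U(X)$, $X\in\fq$. Its closure $\cH_O$ is therefore invariant under $\exp(i\fq)$, which generates $G^c$ because $\fh=[\fq,\fq]$. The union of the spaces $\cH_O$ is dense, so it suffices to prove (iii) on each of them.

For $\alpha\in\Sigma_+$ we have $\tau=-\vartheta$ on $\g_\alpha$. Hence there is a homomorphism $\SL_2(\R)\to G$ with
\[ \begin{pmatrix}e^{r/2}&0\\0&e^{-r/2}\end{pmatrix}\mapsto y_r:=\exp(rY_\alpha),\qquad
\begin{pmatrix}\cosh\frac t2&\sinh\frac t2\\ \sinh\frac t2&\cosh\frac t2\end{pmatrix}\mapsto a_t\in H, \]
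and $\Xi(a_t)=\Xi(y_t)$. Fix $\eps>0$ with $y_s\in O$ for $0\leq s\leq\eps$. Multiplying matrices, we find
\[ y_\eps a_ty_\eps=a_by_ra_b,\quad\text{where}\quad\sinh\tfrac r2=\sinh\eps\,\cosh\tfrac t2\quad\text{and}\quad\sinh b\,\cosh\tfrac r2=\sinh\tfrac t2 . \]
For $t\to\infty$, the difference $r-t$ stays bounded and $b$ tends to a finite limit $b_\infty$. For $\xi,\xi'\in\cD_O$ and large $t$, Lemma~\ref{lem:loc}(i) now gives
\begin{align*}
\la\rho_U(y_r)U(a_{b_\infty})q\xi,\ U(a_{-b_\infty})q\xi'\ra
&=\la U(a_t)\rho_U(y_\eps a_{b_\infty-b})q\xi,\ \rho_U(y_\eps a_{b-b_\infty})q\xi'\ra\\
&=\la\pi(a_t)\pi(y_\eps a_{b_\infty-b})\xi,\ \theta\pi(y_\eps a_{b-b_\infty})\xi'\ra .
\end{align*}
By \eqref{eq:Xi} and \eqref{eq:chh}, this is $O(r^Ne^{-r\delta(Y_\alpha)})$.

The left hand side is the Laplace transform $\mathcal L(r)=\int e^{-rx}\,d\kappa(x)$ of a complex spectral measure $\kappa$ of $-\partial U(Y_\alpha)\geq0$. By our estimate, the Stieltjes transform
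\[ \int\frac{d\kappa(x)}{x-z}=\int_0^\infty e^{rz}\mathcal L(r)\,dr \]
extends holomorphically to $\operatorname{Re}z<\delta(Y_\alpha)$. By Stieltjes inversion, $\kappa$ vanishes on $[0,\delta(Y_\alpha)[$. Since both spaces $U(a_{\pm b_\infty})q(\cD_O)$ are dense in $\cH_O$, (iii) follows.
\end{proof}

Extend $i\fa$ to a $\tau$-invariant compactly embedded Cartan subalgebra of $\fh\oplus i\fq$. Choose a positive system containing the set $\Gamma$ of all roots with $\gamma(Y_0)=1$, and let $\delta_0$ be its half sum. By Harish-Chandra's criterion, a unitary highest weight representation with highest weight $\Lambda$ belongs to the relative holomorphic discrete series if and only if $(\Lambda+\delta_0)(\gamma^\vee)<0$ for all $\gamma\in\Gamma$ (cf.\ \cite[Ch.~XII]{Ne00}).

\begin{cor}
If $U$ is a unitary highest weight representation with $(\Lambda+\delta_0)(\gamma^\vee)\leq0$ for all $\gamma\in\Gamma$, then $U$ has a tempered Markov realization.
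\end{cor}

\begin{proof}
Two roots in $\Gamma$ have a non-negative scalar product, because their sum is not a root. Hence each $\gamma\in\Gamma$ is conjugate under the compact Weyl group to a dominant root $\gamma_1\in\Gamma$, and
\[ \partial U(\gamma^\vee)\leq\Lambda(\gamma_1^\vee)\leq-\delta_0(\gamma_1^\vee)=-\delta(\gamma^\vee). \]
If $\gamma|_\fa=\alpha$, then $Y_\alpha$ is a positive multiple of $\gamma^\vee+(-\tau\gamma)^\vee$, and $-\tau\gamma\in\Gamma$. So the subadditivity of $\delta$ yields condition (iii) of Theorem~\ref{thm:temp}. By (C1), $U$ also has positive energy.
\end{proof}

\section{The conformal group}\label{sec:5}

We now specialize Section~\ref{sec:4} to $G=\Spin_{1,d+1}(\R)_0$ and $H=\Spin_{1,d}(\R)_0$ for $d\geq3$. Then $G^c$ is the universal covering of the conformal group ${\rm SO}_{2,d}(\R)_0$. As $H$ is simply connected, our standing assumption on $U$ always holds. The set $\Sigma_+$ consists of one root, with $Y_\alpha=Y_0$ and $\delta(Y_0)=d/2$. The operator $D=-\partial U(Y_0)$ is the \emph{conformal Hamiltonian}. Let $z\in H$ be the rotation by $2\pi$, which is central in $G$. We call the invariant subspace $\cH_-=\ker(U(z)+\1)$ the \emph{fermionic subspace}.

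We need three known results.
\begin{description}
\item[\rm(R1)] (\cite{EHW83}) An irreducible positive energy representation $U_{\Delta,\ell}$ is determined by the lowest eigenvalue $\Delta$ of $D$ and the highest weight $\ell=(\ell_1,\ldots,\ell_{[d/2]})$ of $\Spin_d(\R)$ on the corresponding eigenspace. It is fermionic if and only if $\ell_1\notin\Z$. The possible values of $\Delta$ are
\[ \begin{array}{ll}
\Delta=0\ \text{ or }\ \Delta\geq\frac{d-2}2&\text{for }\ell=0,\\[1mm]
\Delta\geq\frac{d-1}2&\text{for }\ell_1=\frac12,\\[1mm]
\Delta\geq\ell_1+d-1-\#\{j\colon|\ell_j|=\ell_1\}&\text{for }\ell_1\geq1 .
\end{array} \]
In the last case we always have $\Delta\geq d/2$.
\item[\rm(R2)] (\cite{Hi62,BB83}) The non-tempered irreducible unitary representations of $G$ are the complementary series and their end points, and all of them factor through ${\rm SO}_{1,d+1}(\R)_0$. Hence every unitary representation with $\pi(z)=-\1$ is tempered.
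\item[\rm(R3)] (\cite[\S6]{NO14}; see also \cite{FL10,NO15}) For $U=U_{\Delta,0}$ with $\frac{d-2}2\leq\Delta<\frac d2$, the complementary series representation defined by the kernel $\|x-y\|^{-2\Delta}$ is a euclidean realization of $\rho_U$.
\end{description}

\begin{thm}\label{thm:conf}
For a positive energy representation $U$ of the conformal group, the following are equivalent:
\begin{description}
\item[\rm(i)] $U$ has a euclidean realization.
\item[\rm(ii)] $\rho_U$ has a euclidean realization of Markov type.
\item[\rm(iii)] $D\geq d/2$ on the fermionic subspace.
\end{description}
In particular, $U_{\Delta,\ell}$ has no euclidean realization if and only if $\ell_1=\frac12$ and $\frac{d-1}2\leq\Delta<\frac d2$.
\end{thm}

\begin{proof}
(ii) $\Rightarrow$ (i) is Lemma~\ref{lem:semi}.

(i) $\Rightarrow$ (iii): The projection $\frac12(\1-\pi(z))$ commutes with $\pi(G)$ and $\theta$, and it preserves $\cE_+$. Its range is therefore a realization of $U|_{\cH_-}$. By (R2) it is tempered, so that Theorem~\ref{thm:temp} applies.

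(iii) $\Rightarrow$ (ii): The inequality in Theorem~\ref{thm:crit}(v) passes to direct integrals. Almost all irreducible components of $U$ have positive energy and satisfy (iii). So we may assume that $U=U_{\Delta,\ell}$. If $\Delta\geq d/2$, we use Theorem~\ref{thm:temp}. Otherwise (iii) and (R1) imply $\ell=0$. Then $U$ is trivial or covered by (R3), and Theorem~\ref{thm:crit} provides a Markov realization.
\end{proof}

The end point $\Delta=\frac{d-1}2$, $\ell_1=\frac12$, is the one-particle representation of the free massless fermion. Here the obstruction involves only the action of $H$. It thus also excludes a realization in the weaker sense of \cite{NO15}. We do not decide whether such weaker realizations exist for $\frac{d-1}2<\Delta<\frac d2$.

\begin{prop}
Let $U=U_{(d-1)/2,\ell}$ with $\ell_1=\frac12$. Then $U|_H$ is not contained in the restriction of any unitary representation of $G$. In particular, $U|_H$ has no euclidean realization.
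\end{prop}

\begin{proof}
The second assertion follows from the first by polar decomposition of $q$. Suppose that $U|_H$ is contained in $\pi|_H$. We may assume that $\pi(z)=-\1$, so that $\pi$ is tempered.

The Haar measure of $H$ has the radial density $\sinh^{d-1}t$, and $\Xi(a_t)=O(t^Ne^{-dt/2})$. By \eqref{eq:chh}, the coefficients of $\pi$ with respect to smooth vectors lie in $L^2(H)$. For smooth $\xi$, the map $\eta\mapsto\la\eta,\pi(\cdot)\xi\ra$ is thus a densely defined closed intertwiner into $L^2(H)$. Its polar decomposition embeds the $H$-cyclic subspace of $\xi$ into $L^2(H)$. Consequently, every irreducible subrepresentation of $\pi|_H$ is square integrable.

The eigenspaces of $D$ are irreducible $\Spin_d(\R)$-modules with the highest weights $\ell+(n,0,\ldots,0)$, $n\geq0$ (cf.\ \cite{AL98}). So the lowest eigenspace occurs with multiplicity one and generates an irreducible representation of $H$. Let $P$ be the projection onto this eigenspace. Each vector in it is a lowest weight vector for the subalgebra $\mathfrak{sl}_2(\R)$ generated by $iY_0$ and the generator of $(a_t)$. Hence
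\[ PU(a_t)P=(\cosh\tfrac t2)^{-2\Delta}P . \]
For $2\Delta=d-1$, the integral $\int_0^\infty(\cosh\frac t2)^{-4\Delta}\sinh^{d-1}t\,dt$ diverges. This contradicts square integrability.
\end{proof}

By Theorem~\ref{thm:poin}, the restriction of this representation to the Poincar\'e group does have a Markov realization. It is the conformal symmetry that cannot be implemented unitarily on the euclidean side.

\end{document}
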